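# Maximal non-robustness of quantum Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tripartite quantum state has zero conditional mutual information exactly when it is a Markov chain. We ask how far from the Markov chains, in relative entropy, a state can be if its conditional mutual information is at most $t\le 1$, its outer systems have dimension $d$, and its middle system is unrestricted. We show that the answer is $2\log d-\log\min\{1/t,\log d\}$, up to an additive term $O(\log\log\log d)$. The same holds for the distance per copy in the limit of many copies. No state is further away than $2\log d$, so the distance can remain almost maximal as $t\to0$ with $d$ fixed.

## I. Introduction

States that saturate an entropy inequality tend to have a rigid structure, and one may hope that near-saturation forces a state to be near that structure. For subadditivity this is so, since the mutual information is the relative entropy distance from the product states. Likewise, the classical conditional mutual information is the relative entropy distance from the Markov chains. For quantum states,
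$$I(A:C|B)=S(AB)+S(BC)-S(B)-S(ABC)$$
is non-negative [1], and it vanishes exactly on the quantum Markov chains [2].

Ibinson, Linden and Winter [3] showed that the analogy goes no further. They proved that the relative entropy distance $\Delta$ from the Markov chains is at least $I=I(A:C|B)$, and that it can be much larger. In particular, for $d_A=d_C=d$ they found states with $I<1$ and $\Delta\ge\log d$. They left open whether there is a bound $\Delta\le f(I)\log(d_Ad_C)$, with $f(I)\to0$ as $I\to 0$, that does not involve the dimension of $B$.

Later, the antisymmetric state gave examples with $I=O(1/d)$ at constant trace distance from the Markov chains [4, 5]. There the outer dimension grows as $I\to0$, so the question is not decided. Faithfulness of squashed entanglement, which motivated the question, was proved by other means [6], and small $I$ was shown to imply approximate recoverability [7]. Salzmann, Bergh and Datta [8] obtained by compactness an upper bound on the trace distance that depends on all three dimensions. The survey [9] lists lower bounds on $I$ in terms of a distance from the Markov chains as an open problem.

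In this paper we determine, almost exactly, the largest value of $\Delta$ compatible with given $I$ and $d$. The answer to the question of [3] is negative in the strongest sense: a non-decreasing $f$ for which the bound holds must be at least $1$ on $(0,\infty)$, and $f=1$ is the trivial bound.

Section II states the result. In section III we prove a lower bound on $\Delta$ that survives tensor powers, a reduction to classical outer systems, and the upper bounds. In section IV we construct two families of measurements that almost commute but are almost maximally incompatible. Section V uses them to build states that nearly attain the upper bound.

## II. Distance from the Markov chains

All systems are finite dimensional, logarithms are binary, $h$ is the binary entropy, and $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$. By [2], the Markov states are those of the form
$$\mu=\bigoplus_j p_j\,\mu^{(j)}_{Ab_j^L}\otimes\mu^{(j)}_{b_j^RC},\qquad \widehat B=\bigoplus_j b_j^L\otimes b_j^R .$$
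As in [3], $\Delta(\rho)$ is the infimum of $D(\rho\|\mu)$ over all such $\mu$ and all embeddings $B\hookrightarrow\widehat B$. For a given embedding and decomposition, the minimum equals [3, Proposition 1]
$$S(J)+S(Ab^L|J)+S(b^RC|J)-S(ABC)_\rho , \tag{1}$$
where the first three terms refer to the state after the block index $J$ has been measured.

Tensor products of Markov states are Markov, so the limit $\Delta^\infty(\rho)=\lim_n\frac1n\Delta(\rho^{\otimes n})$ exists and is at most $\Delta(\rho)$. Define
$$\Delta_d(t)=\sup\{\Delta(\rho):\ d_A=d_C=d,\ I(A:C|B)_\rho\le t\},$$
with $d_B$ arbitrary, and define $\Delta_d^\infty(t)$ in the same way from $\Delta^\infty$. The choice $\mu=\rho_A\otimes\rho_{BC}$ shows that $\Delta_d(t)\le2\log d$.

**Theorem 1.** *For all $d\ge4$ and $0<t\le1$,*
$$2\log d-\log\min\Big\{\frac1t,\ \log d\Big\}-6\ \le\ \Delta_d^\infty(t)\ \le\ \Delta_d(t)\ \le\ 2\log d-\log\min\Big\{\frac1t,\ \frac{\log d}{\log\log d}\Big\}+3 .$$

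The two sides differ by $9$ bits when $t\ge\log\log d/\log d$, and never by more than $9+\log\log\log d$. In particular,
$$\lim_{t\to0}\Delta_d(t)=2\log d-(1+o(1))\log\log d\qquad(d\to\infty).$$

We use three known inequalities. Let $\mathbb E_\theta$ be the average over $\theta\in\mathbb R$ with probability density $\frac\pi2(\cosh\pi\theta+1)^{-1}$, and put $\zeta=(1+i\theta)/2$.

*Continuity* [10]. If $\frac12\|\rho-\sigma\|_1\le\epsilon\le1$, then
$$|S(A|B)_\rho-S(A|B)_\sigma|\le2\epsilon\log d_A+(1+\epsilon)\,h\big(\tfrac{\epsilon}{1+\epsilon}\big). \tag{2}$$

*Multivariate Golden–Thompson inequality* [11]. For Hermitian $H_1,\dots,H_r$ and the Schatten norms with $1\le p\le\infty$,
$$\log\big\|2^{(H_1+\dots+H_r)/2}\big\|_p\le\mathbb E_\theta\log\big\|2^{\zeta H_1}\cdots2^{\zeta H_r}\big\|_p . \tag{3}$$

*Recoverability* [12, Theorem 2.1]. For the rotated Petz map $\mathcal R_\theta(M)=\rho_{AB}^{\zeta}\rho_B^{-\zeta}(1_A\otimes M)\rho_B^{-\bar\zeta}\rho_{AB}^{\bar\zeta}$,
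$$I(A:C|B)\ge-\mathbb E_\theta\log F\big(\rho,\mathcal R_\theta(\rho_{BC})\big). \tag{4}$$

## III. General bounds on $\Delta$

A Markov decomposition divides $B$ into a part serving $A$ and a part serving $C$. This suggests defining
$$\Lambda(\rho)=\inf_{B\to B_1B_2}\big[S(A|B_1)+S(C|B_2)\big]-S(AC|B),$$
with the infimum over all channels. This quantity is a relative of the conditional entanglement of mutual information [13]. The next proof combines the argument of [3, Theorem 4] with a chain rule argument of the kind used in [13].

**Proposition 2.** *Every state satisfies $I(A:C|B)\le\Lambda(\rho)\le\Delta^\infty(\rho)$.*

**Proof.** The first inequality is data processing. For the second, subadditivity and the fact that pinching does not decrease entropy give
$$S(J)+S(b^L|J)+S(b^R|J)\ge S(Jb^Lb^R)\ge S(B).$$
Hence (1) is at least $S(A|b^LJ)+S(C|b^RJ)-S(AC|B)$. Since $J$ is classical, it can be given to both outputs of a channel, and so $\Delta\ge\Lambda$.

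It remains to show that $\Lambda$ is superadditive. For a state $\rho_{ABC}\otimes\rho'_{A'B'C'}$ and a channel $BB'\to B_1B_2$,
$$S(AA'|B_1)+S(CC'|B_2)=\big[S(A|B_1)+S(C|B_2)\big]+\big[S(A'|AB_1)+S(C'|CB_2)\big].$$
The first bracket comes from a channel on $B$ alone, which begins by preparing $\rho'_{B'}$. The second comes from a channel $B'\to(AB_1)(CB_2)$, which begins by preparing $\rho_{ABC}$. Therefore $\Lambda(\rho\otimes\rho')\ge\Lambda(\rho)+\Lambda(\rho')$. ∎

Dense coding [14] lets us replace outer systems of dimension $d$ by classical variables with $d^2$ values.

**Proposition 3.** *Let $\omega_{XBY}=\sum_{x,y}|x\rangle\langle x|\otimes\omega_B^{xy}\otimes|y\rangle\langle y|$, where $X$ and $Y$ each take at most $d^2$ values. Then there is a state $\rho$ with outer dimensions $d$, with the same conditional mutual information, and with $\Lambda(\rho)\ge\Lambda(\omega)$.*

**Proof.** Let $W_x$ be the $d^2$ Weyl operators and $\Phi$ the maximally entangled state. The states $\Phi^x=(W_x\otimes1)\Phi(W_x\otimes1)^\dagger$ are mutually orthogonal. Put
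$$\rho=\sum_{x,y}\Phi^x_{AA'}\otimes\omega_B^{xy}\otimes\Phi^y_{CC'},$$
with middle system $\widetilde B=A'BC'$. Then
$$S(A|\widetilde B)=S(X|B)-\log d,\qquad S(C|\widetilde B)=S(Y|B)-\log d,\qquad S(AC|\widetilde B)=S(XY|B)-2\log d,$$
so the conditional mutual informations agree.

Given a channel $\widetilde B\to B_1B_2$, apply it to $\omega\otimes\Phi_{A_0A'}\otimes\Phi_{C_0C'}$ and call the result $\vartheta$. From the point of view of $\omega$, this is a channel $B\to(A_0B_1)(C_0B_2)$.

Now consider the channel that reads $X$, applies $W_X$ to $A_0$, and discards $X$. It maps $\vartheta_{XA_0B_1}$ to $\rho_{AB_1}$. With $X$ ranging over all $d^2$ values, it maps $1_X\otimes\vartheta_{A_0B_1}$ to $d\,1_A\otimes\rho_{B_1}$. Monotonicity of the relative entropy therefore gives
$$S(A|B_1)_\rho\ge S(X|A_0B_1)_\vartheta-\log d .$$
Adding the corresponding inequality for $C$ proves the claim. ∎

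For the upper bound we compare two Markov states. The first detaches $A$ altogether. The second uses the Petz map to extract from $B$ a system that is partly entangled with $A$.

**Proposition 4.** *Let $d_A=d_C=d$, $I=I(A:C|B)$ and $\kappa=\log d+\max\{S(A|B),S(C|B)\}$. Then*
$$\Delta(\rho)\le2\log d-\kappa+I, \tag{5}$$
$$\Delta(\rho)\le2\log d-(2^{1-\kappa}-3I)\log d+\kappa+3. \tag{6}$$

**Proof.** By symmetry we may assume $\kappa=\log d+S(A|B)$. We may also restrict $B$ so that $\rho_B>0$. The state $\rho_A\otimes\rho_{BC}$ gives $\Delta\le S(A)-S(A|B)+I$, which implies (5).

For (6), let $b^L$ be a copy of $A$ and $b^R$ a copy of $AB$. Define $V_\theta:B\to b^Lb^R$ by
$$V_\theta|\xi\rangle=\sum_{a=1}^d|a\rangle\otimes\rho_{AB}^\zeta\rho_B^{-\zeta}\big(|a\rangle\otimes|\xi\rangle\big).$$
This is an isometry because $\zeta+\bar\zeta=1$. Let $\tau_\theta$ and $\sigma_\theta$ be the marginals of $V_\theta\rho V_\theta^\dagger$ on $Ab^L$ and $b^RC$. Their product is a Markov state, so
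$$\Delta(\rho)\le S(\tau_\theta)+S(\sigma_\theta)-S(\rho). \tag{7}$$

**1.** The overlap of $\tau_\theta$ with the maximally entangled state is
$$f_\theta=\tfrac1d\big\|\rho_{AB}^\zeta\rho_B^{-\zeta}\rho_{AB}^\zeta\big\|_2^2 .$$
The Peierls–Bogoliubov inequality and (3) with $p=2$ give
$$-S(A|B)\le\log\operatorname{Tr}2^{\log\rho_{AB}-\log\rho_B+\log\rho_{AB}}\le\log\big(d\,\mathbb E_\theta f_\theta\big).$$
For singular $\rho_{AB}$, the inequality between the outer terms follows by continuity. Hence $\mathbb E_\theta f_\theta\ge2^{-\kappa}$. Fano's inequality gives $S(\tau_\theta)\le1+2(1-f_\theta)\log d$, and so
$$\mathbb E_\theta S(\tau_\theta)\le1+(2-2^{1-\kappa})\log d. \tag{8}$$

**2.** Identify $b^R$ with $AB$. Then $\sigma_\theta=\mathcal R_\theta(\rho_{BC})$, and its $AB$ marginal is exactly $\rho_{AB}$. Therefore
$$S(\sigma_\theta)-S(\rho)=\phi(\sigma_\theta)-\phi(\rho),\qquad\text{where }\ \phi=\log d+S(C|AB)\in[0,2\log d].$$
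Strong subadditivity gives $\phi(\rho)\le\kappa$.

Let $\delta_\theta=1-F(\rho,\sigma_\theta)$. By Uhlmann's theorem, $\sigma_\theta$ has a purification $\sqrt{1-\delta_\theta}\,|\rho\rangle+\sqrt{\delta_\theta}\,|\chi\rangle$, where $|\rho\rangle$ purifies $\rho$ and $|\chi\rangle$ is a unit vector orthogonal to it. Reversing the sign of the second term defines a state $\sigma'$ on $ABC$ with
$$\tfrac12\sigma_\theta+\tfrac12\sigma'=(1-\delta_\theta)\rho+\delta_\theta\,\chi_{ABC}.$$
The function $\phi$ is non-negative and concave, and mixing two states raises it above their average by at most one bit. Thus
$$\tfrac12\phi(\sigma_\theta)\le\phi(\rho)+2\delta_\theta\log d+1 .$$
By (4), $\mathbb E_\theta\delta_\theta\le I\ln2$. Since $4\ln 2<3$,
$$\mathbb E_\theta S(\sigma_\theta)-S(\rho)\le\kappa+3I\log d+2. \tag{9}$$
Averaging (7) and inserting (8) and (9) proves (6). ∎

**Proof of the upper bound in Theorem 1.** Put $L=\log d$ and $m=\min\{1/t,\,L/\log L\}$, so that $1\le m\le L$. If $\kappa\ge\log m-2$, then (5) gives $\Delta\le2L-\log m+3$. Otherwise $2^{1-\kappa}-3I\ge5/m$, and (6) gives
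$$2L-\Delta\ge\frac{5L}{m}-\log m-1\ge5\log L-\log m-1\ge\log m-3.\qquad∎$$

## IV. Almost commuting measurements

Let $q$ be a power of two, $\mathbb F$ the field with $q$ elements, and $\chi_z$ ($z\in\mathbb F$) its $\pm1$-valued additive characters. By an *observable* on a system $R$ we mean a unitary representation $u$ of $(\mathbb F,+)$. Measuring it means measuring the projections $P_z=\frac1q\sum_s\chi_z(s)u(s)$. For a state on $RB_1B_2$, we write $S(u|B_1)$ for the entropy of the outcome conditional on $B_1$.

Suppose that each of the observables $u_1,\dots,u_K$ commutes with each of $w_1,\dots,w_K$. Then there is a state in which $B_1$ can predict any $u_k$ and $B_2$ can predict any $w_k$. We show that this can fail almost completely if the commutation is only approximate.

**Theorem 5.** *Let $2\le K\le q$ and $\epsilon>0$. There are a system $R$, observables $u_1,\dots,u_K,w_1,\dots,w_K$ given by real matrices, and projections $E_{kl}$, with the following properties.*

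*(i) $E_{kl}$ commutes with $u_k$ and $w_l$, these two observables commute on its kernel, and $K^{-2}\sum_{k,l}\operatorname{Tr}E_{kl}\le\epsilon\,d_R$.*

*(ii) Every state on $RB_1B_2$ satisfies*
$$\frac1K\sum_{k=1}^K\big[S(u_k|B_1)+S(w_k|B_2)\big]\ge\Big(1-\frac2K\Big)\log q-2h(1/K)-\epsilon .$$

The closest earlier result is Ioana's theorem [15] that two families of unitaries which almost commute in the normalised Hilbert–Schmidt norm need not be near commuting families. From that work we take the idea of controlling the operators by index registers that cannot be read without disturbance. We need a nearly optimal entropic bound, and our construction and proof are different. The generators will almost commute, while long words in them will behave like Pauli operators in complementary bases.

We begin with an uncertainty relation that is sensitive to long words. Earlier derivations of uncertainty relations from trace inequalities appear in [16, 17].

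**Lemma 6.** *Let $u_1,\dots,u_n,w_1,\dots,w_n$ be any observables on $R$. For $\mathbf s\in\mathbb F^n$ put $u(\mathbf s)=u_1(s_1)\cdots u_n(s_n)$, and define $w(\mathbf s)$ likewise. Let*
$$\mathsf M=\sum_{\mathbf s,\mathbf s'}|\mathbf s'\rangle\langle\mathbf s|\otimes u(\mathbf s)w(\mathbf s')^\dagger .$$
*Then every state $\psi$ on $RB_1B_2$ satisfies*
$$\sum_{j=1}^n\big[S(u_j|B_1)+S(w_j|B_2)\big]\ge2n\log q-2\log\|\mathsf M\|_\infty .$$

**Proof.** By continuity we may assume $\psi>0$. Let $P_{j,z}$ be the projections of $u_j$, omitting any that vanish. Put $\sigma=\psi_{B_1}$ and $\sigma_{j,z}=\operatorname{Tr}_{RB_2}(P_{j,z}\psi)$, and let
$$H_j=\sum_zP_{j,z}\otimes\log(q\sigma_{j,z}),\qquad H_0=1\otimes\log\sigma .$$
Then $\operatorname{Tr}\psi(H_j-H_0)=\log q-S(u_j|B_1)$. Define $H_j'$ and $H_0'$ in the same way from $w_j$ and $B_2$. It suffices to show that the largest eigenvalue of $\sum_j(H_j-H_0+H_j'-H_0')$ is at most $2\log\|\mathsf M\|_\infty$.

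By (3) with $p=\infty$, this eigenvalue is at most $2\sup_\theta\log\|VV'^\dagger\|_\infty$, where
$$V=\prod_{j=1}^n2^{\zeta H_j}2^{-\zeta H_0},\qquad V'=\prod_{j=1}^n2^{\bar\zeta H_j'}2^{-\bar\zeta H_0'} .$$
The $j$-th factor of $V$ equals $\sum_su_j(s)\otimes a_j(s)$, with
$$a_j(s)=\frac1q\sum_z\chi_z(s)\,(q\sigma_{j,z})^\zeta\sigma^{-\zeta}.$$
Parseval's identity gives
$$\sum_sa_j(s)^\dagger a_j(s)=\sum_z\sigma^{-\bar\zeta}\sigma_{j,z}\sigma^{-\zeta}=1 .$$
Hence $V=\sum_{\mathbf s}u(\mathbf s)\otimes a(\mathbf s)$, where $a(\mathbf s)=a_1(s_1)\cdots a_n(s_n)$, and $\mathsf a=\sum_{\mathbf s}|\mathbf s\rangle\otimes a(\mathbf s)$ is an isometry. In the same way $V'=\sum_{\mathbf s}w(\mathbf s)\otimes c(\mathbf s)$, with an associated isometry $\mathsf c$.

The operators $u$ and $w$ act on $R$, while $a$ acts on $B_1$ and $c$ on $B_2$. Therefore $VV'^\dagger=\mathsf c^\dagger(\mathsf M\otimes1)\mathsf a$, whose norm is at most $\|\mathsf M\|_\infty$. ∎

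Let $\Gamma$ be the free product of $K$ copies $\Gamma_k=\{g_k(s):s\in\mathbb F\}$ of $(\mathbb F,+)$. Each element is a unique reduced word, that is, a product of non-identity letters in which neighbours come from different copies. Let $n$ be a multiple of $K$, let $k_j\equiv j\pmod K$, and put
$$g(\mathbf s)=g_{k_1}(s_1)\cdots g_{k_n}(s_n).$$

**Lemma 7.** *Each element of $\Gamma$ equals $g(\mathbf s)$ for at most $\nu=2^{nh(1/K)}q^{n/K}$ sequences $\mathbf s$.*

**Proof.** Fix $\gamma_0$, suppose that $g(\mathbf s)=\gamma_0$, and put $\gamma_j=g_{k_j}(s_j)^{-1}\gamma_{j-1}$. Then $\gamma_n=e$. Call step $j$ *greedy* if $\gamma_j$ does not begin with a letter from $\Gamma_{k_j}$. Given $\gamma_{j-1}$, exactly one value of $s_j$ is greedy.

Let $\pi_j$ be the number of steps needed to reach $e$ from $\gamma_j$ if all further steps are greedy, continuing beyond step $n$ if necessary. After a greedy step, $\pi_j\ge\pi_{j-1}-1$. A non-greedy step produces the greedy result prefixed by one letter from $\Gamma_{k_j}$. Greedy steps remove that letter exactly $K$ steps later, so in this case $\pi_j\ge\pi_{j-1}-1+K$.

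Since $\pi_n=0\le\pi_0$, at most $n/K$ steps are non-greedy. Their positions and values determine $\mathbf s$, and $\sum_{b\le n/K}\binom nb q^b\le\nu$. ∎

We next let $\Gamma$ act on a finite set. Choose distinct $\lambda_1,\dots,\lambda_K\in\mathbb F$ and put
$$\mathsf n_k=\begin{pmatrix}1\\ \lambda_k\end{pmatrix}\begin{pmatrix}\lambda_k&1\end{pmatrix}.$$
In characteristic two, $\mathsf n_k^2=0$, while any product of these matrices with distinct neighbouring indices is non-zero. So $g_k(s)\mapsto1+sT\mathsf n_k$ defines a homomorphism from $\Gamma$ to
$$G=GL_2\big(\mathbb F[T]/(T^{2n+1})\big),\qquad|G|\le q^{12n}.$$
The image of a reduced word of length $r$, with $1\le r\le2n$, has a non-zero coefficient at $T^r$. Thus $\Gamma$ acts on $G$ by left multiplication, and for each $x\in G$ the map $\gamma\mapsto\gamma x$ is injective on words of length at most $n$.

Put $N=n\log q$. To each pair $(k,x)$, with $1\le k\le K$ and $x\in G$, attach a random *label* $\alpha(k,x)\in\mathbb F_2^N$. All bits of all labels are independent, and each equals $1$ with probability $p=n^{-2/3}$. For a reduced word $\gamma=a_r\cdots a_1$ with $a_i\in\Gamma_{l_i}$, put $x_0=x$ and $x_i=a_ix_{i-1}$, and define
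$$\alpha[\gamma,x]=\sum_{i=1}^r\big(\alpha(l_i,x_{i-1})+\alpha(l_i,x_i)\big). \tag{10}$$
Individual labels are sparse, but these sums are well spread. To make this precise, let $\mathcal W=\{g(\mathbf s)^{-1}:\mathbf s\in\mathbb F^n\}$ and
$$\ell(\alpha)=\max_{x\in G,\ v\in\mathbb F_2^N}\#\{\gamma\in\mathcal W:\alpha[\gamma,x]=v\}.$$

**Lemma 8.** *For fixed $K$ and $q$, $\ \mathbb E\,\ell(\alpha)\le2^{O(n^{3/4})}$.*

**Proof.** Put $r=\lceil n^{3/4}\rceil$. For large $n$, a sum of $r$ independent labels takes any given value with probability at most
$$\Big(\frac{1+(1-2p)^r}2\Big)^N\le2^{-N}\exp\big(Ne^{-2pr}\big)\le2^{1-N}.$$

Fix $x$ and $\gamma_1,\dots,\gamma_{i-1}\in\mathcal W$, where $2\le i\le n$. Let $\Sigma$ be the set of their suffixes, including the empty word, so that $|\Sigma|\le n^2$. The sums $\alpha[\gamma_j,x]$ with $j<i$ involve only labels attached to points of $\Sigma x$.

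Call $\gamma_i\in\mathcal W$ *new* if at least $r$ of its suffixes lie outside $\Sigma$. A word that is not new consists of an element of $\Sigma$ prefixed by fewer than $r$ letters. There are at most $n^2(Kq)^r$ such words.

Suppose that $\gamma_i$ is new. Each of its suffixes $a_m\cdots a_1\notin\Sigma$ gives a point $x_m\notin\Sigma x$. The label $\alpha(l_m,x_m)$ occurs exactly once in (10), because the points on the path are distinct and $l_{m+1}\ne l_m$. Conditional on the labels attached to $\Sigma x$, the event $\alpha[\gamma_i,x]=\alpha[\gamma_1,x]$ therefore has probability at most $2^{1-N}$.

Recall that $|\mathcal W|\le q^n=2^N$. Summing successively over $\gamma_n,\dots,\gamma_1$, we find that the expected number of $n$-tuples in $\mathcal W^n$ on which $\alpha[\cdot,x]$ is constant is at most $q^n\big(2+n^2(Kq)^r\big)^n$. The number of such tuples, summed over $x$, is at least $\ell(\alpha)^n$. By Jensen's inequality,
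$$\mathbb E\,\ell(\alpha)\le q^{13}\big(2+n^2(Kq)^r\big).\qquad∎$$

**Proof of Theorem 5.** Let $\beta$ be an independent copy of $\alpha$, and let $R=\mathbb C^G\otimes\mathbb C^G\otimes(\mathbb C^2)^{\otimes N}$. For $v\in\mathbb F_2^N$, write $\mathsf X^v$ and $\mathsf Z^v$ for the Pauli operators on the $N$ qubits. Define
$$u(\gamma)=\sum_x|\gamma x\rangle\langle x|\otimes1\otimes\mathsf X^{\alpha[\gamma,x]},\qquad w(\gamma)=\sum_y1\otimes|\gamma y\rangle\langle y|\otimes\mathsf Z^{\beta[\gamma,y]} .$$
On $\Gamma_k$, the map $u$ is the translation action conjugated by $\sum_x|x\rangle\langle x|\otimes1\otimes\mathsf X^{\alpha(k,x)}$, so it is a representation. Formula (10) is its extension to the free product. The same applies to $w$. Let $u_k$ and $w_k$ be the restrictions to $\Gamma_k$.

**1.** Fix $k$ and $l$. Each pair consisting of a $\Gamma_k$-orbit and a $\Gamma_l$-orbit in $G$ defines a subspace of $R$ that is invariant under $u_k$ and $w_l$. The two observables commute on this subspace if $\alpha(k,x)$ and $\beta(l,y)$ have disjoint supports for all $q^2$ pairs $(x,y)$ from these orbits. This condition fails with probability at most $q^2Np^2$.

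Let $E_{kl}$ project onto the sum of the subspaces where it fails, and put $\eta=K^{-2}\sum_{k,l}\operatorname{Tr}E_{kl}/d_R$. Then $\mathbb E\eta\le q^2n^{-1/3}\log q$. By Markov's inequality, we can fix the labels so that $\eta$, $\ell(\alpha)$ and $\ell(\beta)$ are each at most four times their expectations. This gives (i) for large $n$. It also gives $\ell:=\max\{\ell(\alpha),\ell(\beta)\}\le2^{O(n^{3/4})}$.

**2.** Apply Lemma 6 to the sequences $(u_{k_j})_{j\le n}$ and $(w_{k_j})_{j\le n}$. With $\gamma=g(\mathbf s)$ and $\gamma'=g(\mathbf s')$, the blocks of $\mathsf M$ are
$$u(\gamma)w(\gamma')^\dagger=w(\gamma')^\dagger\,\Theta_{\gamma'\gamma}\,u(\gamma),$$
where the Pauli commutation relations give
$$\Theta_{\gamma'\gamma}=\sum_{x,y}(-1)^{\beta[\gamma'^{-1},y]\cdot\alpha[\gamma^{-1},x]}\,|x,y\rangle\langle x,y|\otimes1 .$$
The outer factors form block diagonal unitaries. Hence $\|\mathsf M\|_\infty$ is the maximum, over $x$ and $y$, of the norm of the sign matrix
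$$\Big[(-1)^{\beta[g(\mathbf s')^{-1},y]\cdot\alpha[g(\mathbf s)^{-1},x]}\Big]_{\mathbf s',\mathbf s}.$$
This matrix is obtained from the $2^N\times2^N$ Hadamard matrix by selecting rows and columns. By Lemma 7, each row and each column is selected at most $\nu\ell$ times. Thus $\|\mathsf M\|_\infty\le2^{N/2}\nu\ell$.

Each index $k$ occurs $n/K$ times among $k_1,\dots,k_n$. Dividing the inequality of Lemma 6 by $n$ gives
$$\frac1K\sum_k\big[S(u_k|B_1)+S(w_k|B_2)\big]\ge\log q-\frac2n\log\nu-\frac2n\log\ell .$$
For large $n$ this is (ii). ∎

## V. Examples

Two families of states give the lower bound in Theorem 1. In both, each outer party holds a random choice of measurement on a purification of $B$, together with its outcome, as in the locking of classical correlations [18]. The first family is elementary and covers $t\ge1/\log d$.

**Example 9.** Let $B$ consist of $K$ systems of dimension $q$, where $q$ is now any positive integer. Choose $k\ne l$ uniformly from $\{1,\dots,K\}$, and choose $z,z'$ uniformly from $\{1,\dots,q\}$. Prepare system $k$ in the $z$-th computational basis state and system $l$ in the $z'$-th Fourier basis state. The remaining systems are maximally mixed. Put $X=(k,z)$ and $Y=(l,z')$.

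The pair $(k,l)$ is independent of $B$, and together with $B$ it determines $z$ and $z'$. Hence
$$S(X|B)=S(Y|B)=\log K,\qquad S(XY|B)=\log K(K-1),\qquad I(X:Y|B)=\log\frac K{K-1}.$$

Given a channel $B\to B_1B_2$, apply it to half of a maximally entangled state. The marginals on $XB_1$ and $YB_2$ arise by measuring a uniformly chosen reference system in one or the other of two mutually unbiased bases. For each reference system, the two conditional entropies sum to at least $\log q$, by the uncertainty relation with quantum memory [19]. So
$$S(X|B_1)+S(Y|B_2)\ge2\log K+\log q,$$
and therefore $\Lambda\ge\log q$.

For $0<t\le1$, take $K=\lceil t^{-1}\log e\rceil+1\le4/t$, so that $I(X:Y|B)\le t$. If $K\le d^2$, take $q=\lfloor d^2/K\rfloor\ge d^2t/8$. Propositions 2 and 3 then give
$$\Delta_d^\infty(t)\ge2\log d-\log\frac1t-3. \tag{11}$$
If $K>d^2$, the right hand side is negative and (11) is trivial.

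In the second family, the conditional mutual information tends to zero while the outer systems stay fixed.

**Example 10.** Take the observables of Theorem 5, with projections $P_{k,z}$ for $u_k$ and $Q_{l,z'}$ for $w_l$. Let $B$ be a copy of $R$, and put
$$\omega_{XBY}=\frac1{K^2d_R}\sum_{k,z,l,z'}|k,z\rangle\langle k,z|\otimes P_{k,z}Q_{l,z'}P_{k,z}\otimes|l,z'\rangle\langle l,z'| .$$
Then
$$\omega_{XB}=\frac1{Kd_R}\sum_{k,z}|k,z\rangle\langle k,z|\otimes P_{k,z}.$$
By property (i), $\omega_{BY}$ is within trace distance $\epsilon$ of
$$\omega^0_{BY}=\frac1{Kd_R}\sum_{l,z'}Q_{l,z'}\otimes|l,z'\rangle\langle l,z'| .$$
By (2), replacing $\omega$ by $\omega^0$ changes the entropy of $Y$, conditional on $B$ or on any output of a channel on $B$, by at most some $\epsilon'$. This $\epsilon'$ depends only on $\epsilon$ and $Kq$, and tends to zero with $\epsilon$.

We have $S(X|B)=\log K$ and $S(Y|B)\le\log K+\epsilon'$. Since $(k,l)$ is uniform and independent of $B$, we also have $S(XY|B)\ge2\log K$. Consequently,
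$$I(X:Y|B)\le\epsilon',\qquad S(XY|B)\le2\log K+\epsilon' .$$

Given a channel $B\to B_1B_2$, apply it to half of the maximally entangled state on $RB$. The projections are real, so measuring $R$ reproduces the images of $\omega_{XB}$ and $\omega^0_{BY}$ under the channel. Hence
$$S(X|B_1)+S(Y|B_2)\ge2\log K+\frac1K\sum_k\big[S(u_k|B_1)+S(w_k|B_2)\big]-\epsilon' .$$
Now use property (ii) and Propositions 2 and 3, and let $\epsilon\to0$. Whenever $q$ is a power of two, $2\le K\le q$ and $Kq\le d^2$, we obtain
$$\Delta_d^\infty(t)\ge\Big(1-\frac2K\Big)\log q-2h(1/K)\qquad\text{for every }t>0. \tag{12}$$
For instance, $K=q=d=8$ gives more than one bit.

**Proof of the lower bound in Theorem 1.** In view of (11), it remains to show that
$$\Delta_d^\infty(t)\ge2\log d-\log\log d-6 .$$
For $d<16$ the right hand side is negative. For $d\ge16$, take $K=\lceil2\log d\rceil$, so that $8\le K\le\frac94\log d$. Let $q$ be the largest power of two with $Kq\le d^2$. Then $q>d^2/(2K)\ge K$, and
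$$\log q\ge2\log d-\log\log d-2.2,\qquad\frac2K\log q\le2,\qquad2h(1/K)\le1.1 .$$
Inserting these estimates into (12) completes the proof. ∎

## VI. Conclusions

We have found the worst-case distance from the Markov chains, for given conditional mutual information and outer dimension, to second order. Lowering $I$ from $1$ to $t$ reduces this distance by only about $\log(1/t)$ bits. Once $t$ is below $1/\log d$, lowering it further gains almost nothing. Every robustness bound that vanishes with $I$ must therefore involve the middle system, even asymptotically in the number of copies.

The effect is also visible in trace distance. Since $\Lambda$ vanishes on Markov states, (2) shows that a state at trace distance $\epsilon$ from one of them has $\Lambda\le8\epsilon\log d+6$. The states built from Example 10 are thus at trace distance at least $\frac14-o(1)$ from the Markov chains as $d\to\infty$, however small $I$ is made.

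We have not closed the gap of $\log\log\log d$ in Theorem 1 at small $t$. It comes from the term $+\kappa$ in (6). Nor have we optimised the middle system: in our construction, $\log d_B$ is polynomial in $1/t$ for fixed $d$.
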